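\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\sym}{{\rm sym}}
\newcommand{\soe}{{\rm SO(even)}}
\newcommand{\soo}{{\rm SO(odd)}}
\newcommand{\FD}{\mathcal{F}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\epsilon}
\newcommand{\Kl}{{\rm Kl}}
\newcommand{\supp}{{\rm supp}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rek}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Low Lying Zeros Beyond the Diagonal]{The Low Lying Zeros of a ${\rm GL}(6)$ family of $L$-functions beyond the diagonal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\phi$ be a fixed even Hecke-Maass cusp form and let $H_k$ be the Hecke eigenbasis of weight $k$ and level $1$. Due\~nez and Miller showed, under GRH, that the $1$-level density of the family $\{L(s,\phi\times\sym^2f):f\in H_k\}$ is orthogonal for test functions with Fourier support in $(-\frac5{24},\frac5{24})$. The non-diagonal terms of the Petersson formula enter at $\frac14$. We prove cancellation in these terms for a single weight, with no unproved hypothesis, and obtain the $\soe$ $1$- and $2$-level densities for total support below $\frac9{32}$. For almost all weights we reach $\frac7{16}$. For the symmetric square family of Iwaniec, Luo and Sarnak the same arguments enlarge the support from $\frac12$ to $\frac9{16}$ for every weight, and to $\frac78$ for almost all weights.
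\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Far from the real axis, the zeros of all cuspidal $L$-functions appear to obey one law: in the ranges where they have been computed, their correlations are those of the GUE \cite{Mon,RS}. Near the central point the picture is richer. Katz and Sarnak \cite{KS1,KS2} conjectured that the low lying zeros in a family are distributed like the eigenvalues near $1$ in a classical compact group attached to the family. The conjecture is tested by the $n$-level densities, and the strength of a result is measured by the support allowed for the Fourier transform of the test function.

For families of modular forms there is an initial range of support in which only the diagonal of the trace formula is visible. Iwaniec, Luo and Sarnak \cite{ILS} went past this range by letting the level grow or by averaging over the weight. Their results have since been extended and partly freed from GRH; see for example \cite{BCL,CDFMS,DFS,Sh}. Much less is known for a single large weight.

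Let $H_k$ be the set of normalized Hecke cusp forms of even weight $k$ for ${\rm SL}(2,\Z)$, and fix an even Hecke-Maass cusp form $\phi$ for the same group. The family
\[
\FD_{\phi\times\sym^2H_k}\ =\ \{\phi\times\sym^2f:f\in H_k\}
\]
has about $k/12$ members, each of conductor about $k^4$. Due\~nez and Miller \cite{DM1} found evidence that its symmetry is $\soe$, although it has no companion family of odd sign (see also \cite{DM2}). Under GRH they computed the $1$-level density for support in $(-\frac5{24},\frac5{24})$, and the $2$-level density for a small unspecified support. We know of no later improvement in the literature. Their argument extends easily to $\frac14$, where the diagonal range ends. Our main results go beyond this point. As in \cite{DM1}, all densities carry harmonic weights.

\begin{thm}\label{thm:every}
As $k\to\infty$, the $1$-level density of $\FD_{\phi\times\sym^2H_k}$ tends to that of $\soe$ for every test function $g$ with $\supp(\widehat g)\subset(-\frac9{32},\frac9{32})$. The $2$-level density tends to that of $\soe$ whenever $\supp(\widehat{g_i})\subset[-\sigma_i,\sigma_i]$ and $\sigma_1+\sigma_2<\frac9{32}$.
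\end{thm}

\begin{thm}\label{thm:almost}
For almost all weights, $\frac9{32}$ may be replaced by $\frac7{16}$ in both parts of Theorem \ref{thm:every}. More precisely, in this range the difference between either density and its $\soe$ value has mean square $o(1)$ over the even $k\in(K,2K]$, as $K\to\infty$.
\end{thm}

The methods also apply to $\FD_{\sym^2H_k}=\{\sym^2f:f\in H_k\}$, where the known support for a single weight is the diagonal range $(-\frac12,\frac12)$; see \cite{ILS,Gu}.

\begin{thm}\label{thm:sym}
As $k\to\infty$, the $1$-level density of $\FD_{\sym^2H_k}$ tends to the symplectic value $\widehat g(0)-\frac12g(0)$ if $\supp(\widehat g)\subset(-\frac9{16},\frac9{16})$. It does so in mean square over the weight if $\supp(\widehat g)\subset(-\frac78,\frac78)$.
\end{thm}

All three theorems are unconditional. For the union of the families $\FD_{\sym^2H_k}$ with $k\asymp K$, the support $(-\frac32,\frac32)$ is obtained under GRH in \cite{ILS}. There the contributions of different weights cancel one another, so that result gives no information about individual weights.

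To see what is needed, suppose the explicit formula involves primes $p$ of size $P>k$. The Petersson formula leads to
\[
\sum_{c\ll P/k}\frac1c\sum_{p\asymp P}\frac{\lambda_\phi(p)\log p}{\sqrt p}\,S(1,p^2;c)\,J_{k-1}\Big(\frac{4\pi p}c\Big).
\]
Weil's bound gives roughly $P/k$. Expanding in multiplicative characters and applying GRH gives no more, because the summand oscillates with total conductor about $P$. We obtain a power saving for $P\le k^{9/8-\eta}$ by Vaughan's identity.

In the bilinear sums we apply Cauchy's inequality and then, by positivity, add the Bessel functions of nearby orders. Neumann's addition theorem evaluates the resulting sum exactly, so the transition range of $J_{k-1}$ needs no separate treatment. The formula has a translation symmetry, along which van der Corput's method gives a second saving. The first step plays the role of Heath-Brown's grouping of nearby fractions in \cite{HB}. Enlarging a spectral family by positivity is also the last step in Young's large sieve for symmetric squares \cite{Yo}, which is the closest earlier work on these bilinear forms. In the linear sums we use a fourth moment estimate for short exponential sums with coefficients $\lambda_\phi(n)$. Theorem \ref{thm:almost} comes from a separate large sieve inequality over the weights.

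Section \ref{sec:prelims} collects notation and standard facts. Theorems \ref{thm:every} and \ref{thm:almost} are proved in \S\ref{sec:gl6}, and Theorem \ref{thm:sym} in \S\ref{sec:gl3}. In \S\ref{sec:conclusion} we describe what remains open. The fourth moment estimate is proved in Appendix \ref{sec:appendix}.

\section{Preliminaries}\label{sec:prelims}

We write $e(x)=e^{2\pi ix}$ and $\kappa=k-1$, and $n\sim N$ means $N<n\le2N$. Dyadic ranges of positive integers have $N\ge\frac12$. The number $\eps>0$ is arbitrarily small and may change from line to line. A quantity is \emph{negligible} if it is $O(k^{-A})$ for every $A$. Implied constants may depend on $\phi$, $\eps$, the test functions and the constant $\eta$ of \S\ref{sec:bilinear}.

\subsection{$1$- and $2$-Level Densities}

A test function is an even Schwartz function $g$ whose transform $\widehat g(y)=\int g(x)e(-xy)\,dx$ has compact support. In particular $g$ is entire. The completed $L$-function of $\phi\times\sym^2f$ is entire and has even functional equation (see \cite{KiSh} and the appendix of \cite{DM1}). We may therefore list its zeros as $\frac12+i\gamma_f^{(j)}$, $j\in\Z-\{0\}$, with $\gamma_f^{(-j)}=-\gamma_f^{(j)}$. We do not assume that the $\gamma_f^{(j)}$ are real. Put
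\[
R=k^4,\qquad \widetilde\gamma_f^{(j)}=\frac{\log R}{2\pi}\gamma_f^{(j)},\qquad \omega_f=\frac{12\,\zeta(2)}{(k-1)L(1,\sym^2f)}.
\]
The densities are
\begin{align*}
D_1(k;g)&\ =\ \sum_{f\in H_k}\omega_f\sum_jg(\widetilde\gamma_f^{(j)}),\\
D_2(k;g_1,g_2)&\ =\ \sum_{f\in H_k}\omega_f\sum_{j_1\ne\pm j_2}g_1(\widetilde\gamma_f^{(j_1)})\,g_2(\widetilde\gamma_f^{(j_2)}).
\end{align*}
They agree with those of \cite{DM1} up to a factor $1+O(1/k)$. For total support less than $1$, the $\soe$ values are
\begin{align*}
W_1(g)&\ =\ \widehat g(0)+\tfrac12g(0),\\
W_2(g_1,g_2)&\ =\ W_1(g_1)W_1(g_2)+2\int|u|\,\widehat{g_1}(u)\widehat{g_2}(u)\,du-2W_1(g_1g_2).
\end{align*}
The groups ${\rm O}$ and $\soo$ have the same $W_1$, while their $2$-level densities exceed $W_2$ by $\frac12g_1(0)g_2(0)$ and $g_1(0)g_2(0)$ respectively \cite{Mil}.

\subsection{Cusp Forms}

Let $\lambda_f(n)$ and $\lambda_\phi(n)$ be the normalized Hecke eigenvalues, so that
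\begin{equation}\label{eq:hecke}
\lambda_f(m)\lambda_f(n)\ =\ \sum_{d\mid(m,n)}\lambda_f(mn/d^2).
\end{equation}
Let $z_p^{\pm1}$ be the Satake parameters of $\phi$. Denote by $\mu_\phi$ and $\Lambda_\phi$ the coefficients of $1/L(s,\phi)$ and $-L'/L(s,\phi)$; thus $\Lambda_\phi(p^\nu)=(z_p^\nu+z_p^{-\nu})\log p$. Let $\lambda^*$ be the completely multiplicative function with $\lambda^*(p)=\max|z_p^{\pm1}|$.

Kim and Sarnak \cite[Appendix 2]{K} proved that $\lambda^*(p)\le p^{7/64}$. Also $\lambda^*(p)\le\max(1,|\lambda_\phi(p)|)$, and $\sum_p\lambda_\phi(p)^4p^{-s}$ converges for $s>1$ by Rankin-Selberg theory for the lift $\sym^2\phi$ of \cite{GeJa}. Hence the Euler product of $\sum\lambda^*(n)^4n^{-s}$ converges for $s>1$, and
\begin{equation}\label{eq:star}
\sum_{n\le x}\lambda^*(n)^4\ \ll\ x^{1+\eps},\qquad \sum_{p^\nu\le x,\ \nu\ge2}\lambda^*(p^\nu)\ \ll\ x^{1/2+\eps}.
\end{equation}
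The prime number theorem for $L(s,\phi\times\phi)$ (see \cite{LY}) gives
\begin{equation}\label{eq:pnt}
\sum_{p\le x}\lambda_\phi(p)^2\log p\ =\ (1+o(1))\,x.
\end{equation}
We call a sequence on the integers $n\le k^{O(1)}$ \emph{admissible} if it is $O(k^\eps\lambda^*(n))$ for every $\eps$. The sequences $\lambda_\phi$, $\mu_\phi$ and $\Lambda_\phi$ are admissible, and so is the Dirichlet convolution of two admissible sequences.

\subsection{Summation Formulas}

Define
\[
E_k(m,n)\ =\ \sum_{f\in H_k}\omega_f\lambda_f(m^2)\lambda_f(n^2)-\delta(m,n).
\]

\begin{lem}[Petersson Formula; see \S2 of \cite{ILS}]
We have
\begin{equation}\label{eq:pet}
E_k(m,n)\ =\ 2\pi i^k\sum_{c\ge1}\frac{S(m^2,n^2;c)}c\,J_\kappa\Big(\frac{4\pi mn}c\Big),
\end{equation}
and, by Corollary 2.2 there,
\begin{equation}\label{eq:trivial}
E_k(m,n)\ \ll\ k^{-5/6}(mn)^{1/2+\eps}.
\end{equation}
\end{lem}

We use Weil's bound $S(1,n;c)\ll c^{1/2+\eps}$, and the following classical facts (see \cite{Wa} and \S2 of \cite{ILS}). For $j\in\Z$,
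\begin{gather}
J_j(4\pi x)\ =\ \frac1{2\pi}\int_{-\pi}^\pi e(2x\sin\vartheta)e^{-ij\vartheta}\,d\vartheta,\label{eq:Jint}\\
J_j(y)\ \ll\ y^{-1/4}\big(\,|y-|j||+y^{1/3}\big)^{-1/4}\qquad(y\ge1),\label{eq:Jbound}\\
\sum_{j\in\Z}J_j(a)J_j(b)e^{ij\theta}\ =\ J_0\Big(\sqrt{(a-b)^2+4ab\sin^2(\theta/2)}\Big).\label{eq:neumann}
\end{gather}
The function $J_0$ is even and entire, $|J_0(z)|\le e^{|\Im z|}$, and for $y\gg1$
\begin{equation}\label{eq:J0}
J_0(2\pi y)\ =\ y^{-1/2}\sum_\pm e(\pm y)v_\pm(y),\qquad y^jv_\pm^{(j)}(y)\ll_j1.
\end{equation}
Since $|J_\kappa(y)|\le(ey/2\kappa)^\kappa$, the sum in \eqref{eq:pet} may be cut off at a large constant multiple of $mn/k$ with negligible error.

\begin{lem}\label{lem:cut}
Let $K\ll X\ll K^{7/4}$ and $Z=X/K$. There is a fixed $\chi_0\in C_c^\infty(0,\infty)$ such that, for $j\asymp K$ and $x\asymp X$, inserting the factor $\chi_0(Z\cos\vartheta)$ in \eqref{eq:Jint} changes the integral by $O(K^{-A})$ for every $A$.
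\end{lem}

\begin{proof}
Take $\chi_0=1$ on a large enough compact subinterval of $(0,\infty)$. Where $\chi_0(Z\cos\vartheta)\ne1$, the derivative of the phase satisfies $|4\pi x\cos\vartheta-j|\gg K$. Its higher derivatives are $O(X)$, and each derivative of the cutoff costs $O(Z)$. So each integration by parts gains $Z/K\ll K^{-1/4}$.
\end{proof}

\section{$\FD_{\phi\times\sym^2H_k}=\{\phi\times\sym^2f:f\in H_k\}$}\label{sec:gl6}

In \S\ref{sec:explicit} we isolate the non-diagonal terms. We estimate them for every weight in \S\S\ref{sec:bilinear}--\ref{sec:every}, and in mean square in \S\ref{sec:almost}.

\subsection{Explicit Formula and Diagonal Terms}\label{sec:explicit}

Put
\[
u_g(n)\ =\ \frac{\Lambda_\phi(n)}{\log R}\,\widehat g\Big(\frac{\log n}{\log R}\Big).
\]
The explicit formula (\cite{RS}, \cite[\S3.1]{DM1}) does not require GRH. It reads
\[
\sum_jg(\widetilde\gamma_f^{(j)})=\widehat g(0)-2\sum_{p}\sum_{\nu\ge1}\frac{u_g(p^\nu)}{p^{\nu/2}}\big(\lambda_f(p^{2\nu})-\lambda_f(p^{2\nu-2})+1\big)+O\Big(\frac1{\log R}\Big).
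\]
The error comes from the gamma factors, and is the same for all $f\in H_k$. The double sum equals $\sum_nb_g(n)n^{-1/2}\lambda_f(n^2)$, where
\begin{equation}\label{eq:bg}
b_g(1)=\sum_p\sum_{\nu\ge2}\frac{u_g(p^\nu)}{p^{\nu/2}},\qquad b_g(p^\nu)=u_g(p^\nu)-\frac{u_g(p^{\nu+1})}{\sqrt p}\quad(\nu\ge1),
\end{equation}
and $b_g(n)=0$ for all other $n$. The non-diagonal terms are
\[
\RR(g)=\sum_n\frac{b_g(n)}{\sqrt n}E_k(1,n),\qquad \RR(g_1,g_2)=\sum_{m,n}\frac{b_{g_1}(m)b_{g_2}(n)}{\sqrt{mn}}E_k(m,n).
\]

\begin{lem}\label{lem:reduce}
The sequence $b_g$ is admissible. As $k\to\infty$,
\begin{align*}
D_1(k;g)-W_1(g)&\ \ll\ |\RR(g)|+o(1),\\
D_2(k;g_1,g_2)-W_2(g_1,g_2)&\ \ll\ |\RR(g_1,g_2)|+|\RR(g_1)|+|\RR(g_2)|+|\RR(g_1g_2)|+o(1).
\end{align*}
\end{lem}

\begin{proof}
By the Kim-Sarnak bound, the terms $\nu\ge3$ contribute $O(1/\log R)$ to $b_g(1)$. Since $z_p^2+z_p^{-2}=\lambda_\phi(p)^2-2$, the prime number theorem and \eqref{eq:pnt} give $b_g(1)=-\frac14g(0)+o(1)$. Admissibility is now clear from \eqref{eq:bg}. In the same way
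\[
\sum_{n>1}\frac{b_{g_1}(n)b_{g_2}(n)}n=\sum_p\frac{u_{g_1}(p)u_{g_2}(p)}p+o(1)=\frac12\int|u|\,\widehat{g_1}(u)\widehat{g_2}(u)\,du+o(1).
\]
As $E_k(1,1)$ is negligible, averaging the explicit formula gives the first estimate. For the second, $D_2$ is the average of the product of the explicit formulas for $g_1$ and $g_2$, minus $2D_1(k;g_1g_2)$.
\end{proof}

\subsection{Bilinear Sums}\label{sec:bilinear}

Fix $0<\eta\le\frac1{40}$. For each $c\sim C$ let $\psi_c$ be a function on $\Z$ of period $c$, bounded by $1$, and vanishing on the integers not prime to $c$. Set
\[
\Psi(r)\ =\ \sum_{c\sim C}\psi_c(r)\,J_\kappa\Big(\frac{4\pi r}c\Big).
\]
In this subsection and the next, $M,N\ge\frac12$ satisfy
\[
N\ll M,\qquad Ck\ll MN\ll k^{9/8-\eta}.
\]
We write
\[
Q=MN/k,\qquad T=N/C,\qquad X=MT,\qquad Z=X/k,
\]
so that
\begin{equation}\label{eq:sizes}
Z\gg1,\qquad CZ=Q\ll k^{1/8-\eta},\qquad M\gg k^{1/2},\qquad N\ll k^{9/16}.
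\end{equation}
Finally, let $\beta_n$ be admissible and put $F(m)=\sum_{n\sim N}\beta_n\Psi(mn)$.

\begin{prop}\label{prop:II}
We have
\[
\sum_{m\asymp M}|F(m)|^2\ \ll\ \begin{cases}k^{\eps-\eta}NC&\text{if }T\ge k^\eta,\\ k^\eps C^2(1+T)&\text{if }T<k^\eta.\end{cases}
\]
In particular, if $T\ge k^\eta$ and $\alpha_m$ is admissible, then
\begin{equation}\label{eq:II}
\sum_{m\sim M}\sum_{n\sim N}\alpha_m\beta_n\Psi(mn)\ \ll\ (MNC)^{1/2}k^{\eps-\eta/2}.
\end{equation}
\end{prop}

The last assertion follows from the first by Cauchy's inequality and \eqref{eq:star}. We prove the first in five steps.

\subsubsection{Summing over the order}

Let $\mathcal X$ be the set of reduced fractions $x=n/c$ in $[T/2,2T]$ with $c\sim C$. Distinct such fractions differ by at least $1/(4C^2)$. Put $\beta_x=\beta_n$ if $n\sim N$ and $\beta_x=0$ otherwise, and put $\psi_x(m)=\psi_c(mn)$. The function $\psi_x$ depends only on $x$ modulo $1$. We have
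\[
F(m)=\sum_{x\in\mathcal X}\beta_x\psi_x(m)J_\kappa(4\pi mx),\qquad \sum_{x\in\mathcal X}|\beta_x|^j\ll k^\eps NC\quad(j=1,2,4).
\]
Choose
\[
U=\tfrac14\min(T,k^\eta),\qquad \Omega=T/U,\qquad\text{so that}\quad 4\le\Omega\ll k^{9/16}.
\]
Fix $\omega\in C_c^\infty(-1,1)$ such that $\omega^\vee(y)=\int\omega(u)e^{iyu}\,du$ is non-negative and $\omega^\vee(0)=1$. Let $W(m/M)$, with $W\in C_c^\infty(0,\infty)$, be a non-negative majorant for the range of $m$. Replace $\kappa$ by $j$ in $F$, and sum $|F|^2$ over $j\in\Z$ with weight $\omega^\vee((j-\kappa)/\Omega)$. By positivity,
\begin{equation}\label{eq:open}
\sum_{m\asymp M}|F(m)|^2\ \le\ \sum_{x_1,x_2\in\mathcal X}\beta_{x_1}\overline{\beta_{x_2}}\,G(x_1,x_2),
\end{equation}
where
\[
G(x_1,x_2)=\sum_j\omega^\vee\Big(\frac{j-\kappa}\Omega\Big)\sum_mW\Big(\frac mM\Big)\psi_{x_1}(m)\overline{\psi_{x_2}(m)}\,J_j(4\pi mx_1)J_j(4\pi mx_2).
\]
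By \eqref{eq:Jbound} and $T^2\ll X$, we have $\sum_{m\asymp M}J_j(4\pi mx)^2\ll X^{-2/3}+T^{-1}\ll T^{-1}$ uniformly in $j$. Hence the terms $x_1=x_2$ contribute
\begin{equation}\label{eq:diag}
O(k^\eps NC/U).
\end{equation}

Now let $h=x_1-x_2\ne0$ and $y=(x_1+x_2)/2$. By \eqref{eq:neumann},
\begin{equation}\label{eq:Gtheta}
G(x_1,x_2)\ =\ \Omega\int\omega(\Omega\theta)e^{-i\kappa\theta}D(s)\,d\theta,\qquad s=2\sqrt{x_1x_2}\,\sin(\theta/2),
\end{equation}
where
\[
D(s)=\sum_mW\Big(\frac mM\Big)\psi_{x_1}(m)\overline{\psi_{x_2}(m)}\,J_0(2\pi m\rho),\qquad \rho=2\sqrt{h^2+s^2}.
\]
The essential point is that $D$ does not change when the same integer is added to $x_1$ and $x_2$.

On the support of the integrand $|s|\le2U\le T/2$. For fixed $h$ we regard $\theta=\theta(s,y)$ as a function of $s$ and $y$. With $b=(h^2+s^2)/4$ we have $y^2-b=x_1x_2-s^2/4\asymp T^2$ for all $|s|\le T/2$, and
\begin{equation}\label{eq:theta}
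\partial_s\theta=(y^2-b)^{-1/2}\asymp T^{-1},\qquad \partial_y^2\partial_s\theta=(2y^2+b)(y^2-b)^{-5/2}\asymp T^{-3}.
\end{equation}

\subsubsection{Small values of $s$}

Let $s_0=|h|/(Zk^\eps)$ and $r=k^{\eps-1}$, with the same small $\eps$. Let $\chi\in C_c^\infty(-2,2)$ equal $1$ on $[-1,1]$. We claim that the integral \eqref{eq:Gtheta} becomes negligible when $\chi(s/s_0)$ is inserted.

Since $|h|\gg C^{-2}$, \eqref{eq:sizes} gives $s_0/T\gg(k^\eps NQ)^{-1}\gg r$. Also $\Omega\ll1/r$. So the $j$-th derivative of $\omega(\Omega\theta)\chi(s/s_0)$ in $\theta$ is $O(r^{-j})$. Next move $\theta$ from the support of this function by a complex number of modulus at most $r$. Then $s^2$ changes by $O(s_0Tr)$, so $\rho$ changes by $O(s_0Tr/|h|)=O(1/M)$, and $J_0(2\pi m\rho)$ stays bounded. By Cauchy's estimates its $j$-th derivative in $\theta$ is also $O(r^{-j})$. Each integration by parts against $e^{-i\kappa\theta}$ therefore gains $k^{-\eps}$, which proves the claim.

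We absorb the bounded factor $1-\chi(s/s_0)$ into $D$, and split what remains of \eqref{eq:Gtheta} into pieces
\[
G_S(x_1,x_2)\ =\ \int_S^{2S}a(s,y)e^{-i\kappa\theta(s,y)}D(s)\,ds,\qquad a=\Omega\,\omega(\Omega\theta)\,\partial_s\theta\ll U^{-1}.
\]
Negative $s$ are treated identically. Here $S=U,U/2,U/4,\dots$ takes $O(\log k)$ values, and $G_S$ vanishes unless
\begin{equation}\label{eq:close}
0<|x_1-x_2|\le2k^\eps ZS.
\end{equation}
By the spacing of the fractions, each $x_1$ has $O(k^\eps C^2ZS)$ partners $x_2$ satisfying \eqref{eq:close}.

\subsubsection{The size of $D$}

We claim that, under \eqref{eq:close}, for every $\xi>0$
\begin{equation}\label{eq:energy}
\iint_{\substack{s,s'\in[S,2S]\\|s-s'|\le\xi}}|D(s)D(s')|\,ds\,ds'\ \ll\ k^\eps\,\frac{(1+S)(Z+C^2\xi)}{MS}.
\end{equation}
Let $q\asymp C^2$ be the product of the denominators of $x_1$ and $x_2$. Expand $\psi_{x_1}\overline{\psi_{x_2}}$ in additive characters modulo $q$, insert \eqref{eq:J0} (note that $M\rho\gg M/C^2\gg1$), and apply Poisson summation in $m$. This gives
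\[
D(s)\ \ll\ \Big(\frac M\rho\Big)^{1/2}\sum_{\nu\in\Z}w_\nu\,\varphi_\nu(\rho),\qquad \varphi_\nu(\rho)=\big(1+M|\rho-\nu/q|\big)^{-2},
\]
where $w_\nu\ge0$ has period $q$ and $\sum_{\nu\bmod q}w_\nu^2\ll1$ by Parseval's identity.

Put $Z_1=1+|h|/S\ll k^\eps Z$. On $[S,2S]$ we have $\rho\asymp SZ_1$ and $d\rho/ds\asymp1/Z_1$. Cut $[S,2S]$ into consecutive intervals $I$ of length $\xi$ (the last may be shorter), and let $I'$ be the image of $I$ under $s\mapsto\rho$. By Cauchy's inequality,
\[
\Big(\int_I|D|\Big)^2\ \ll\ \frac{MZ_1}S\int_{I'}\sum_\nu\varphi_\nu\ \cdot\int_{I'}\sum_\nu w_\nu^2\varphi_\nu.
\]
The first integrand has period $1/q$, the second has period $1$, and each has integral $O(1/M)$ over its period. So the first integral is $O((1+q\xi/Z_1)/M)$. The $I'$ partition an interval of length $O(S)$, so the second integrals add up to $O((1+S)/M)$. Since the left side of \eqref{eq:energy} is at most $3\sum_I(\int_I|D|)^2$, the claim follows.

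\subsubsection{The case $T<k^\eta$}

Here $U=T/4\gg1/C$ and $M\gg k^{1-\eta}$. We bound $G_S$ by $U^{-1}\int|D|$ and use \eqref{eq:energy} with $\xi=S$. The contribution of $G_S$ to \eqref{eq:open} is
\[
\ll\ k^\eps NC\cdot\frac{C^2ZS}U\Big(\frac{(1+S)(Z+C^2S)}{MS}\Big)^{1/2}\ll\ k^\eps NC\cdot Q^3\Big(\frac{1+T}M\Big)^{1/2}\ll\ NC.
\]
As $NC=C^2T$ and \eqref{eq:diag} is $O(k^\eps C^2)$, this case is complete.

\subsubsection{The case $T\ge k^\eta$}

Now $U=k^\eta/4$. Group the pairs \eqref{eq:close} into orbits under $(x_1,x_2)\mapsto(x_1+1,x_2+1)$. There are $O(k^\eps C^4ZS)$ orbits. On each of them $h$ and $D$ are fixed, and $y$ runs through a progression of difference $1$ and length $O(T)$.

Both $\theta$ and $\partial_s\theta$ are monotone in $y$, so $a(s,y)$ has total variation $O(1/U)$ in $y$. By \eqref{eq:theta}, the second derivative in $y$ of $\kappa(\theta(s,y)-\theta(s',y))$ has size $k|s-s'|/T^3$. The second derivative test \cite[Corollary 8.13]{IK} and partial summation give
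\begin{multline}\label{eq:vdc}
\sum_ya(s,y)\overline{a(s',y)}\,e^{-i\kappa(\theta(s,y)-\theta(s',y))}\\
\ll\ \frac1{U^2}\min\Big\{T,\ \Big(\frac{k|s-s'|}T\Big)^{1/2}+\Big(\frac{T^3}{k|s-s'|}\Big)^{1/2}\Big\}.
\end{multline}

Let $B=\lceil Mk^{-1/2}\rceil\asymp Mk^{-1/2}$. Cut the integral $G_S$ into $B$ equal parts and apply Cauchy's inequality to their sum. At the cost of a factor $B$, only pairs with $|s-s'|\le S/B$ remain in $|G_S|^2$. For $|s-s'|\le Z/C^2$ we use the first bound in \eqref{eq:vdc}. For larger differences we use the second, in dyadic ranges $|s-s'|\asymp\xi$, where $Z+C^2\xi\ll C^2\xi$. By \eqref{eq:energy},
\begin{align*}
\sum_y|G_S|^2&\ \ll\ k^\eps\frac{B(1+S)}{U^2MS}\Big(ZT+C^2\Big(\frac kT\Big)^{1/2}\Big(\frac SB\Big)^{3/2}+C^2\Big(\frac{T^3S}{kB}\Big)^{1/2}\Big)\\
&\ \ll\ k^\eps\,\frac{TU^{1/2}}{MS}\,\Xi,
\end{align*}
where
\[
\Xi\ =\ ZB+C^2k^{1/2}T^{-3/2}B^{-1/2}+C^2(TB/k)^{1/2}.
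\]
Inserting $T=Zk/M$ and using \eqref{eq:sizes}, we find
\begin{equation}\label{eq:crit}
\frac{C^4Z^2\,\Xi}M\ \ll\ \frac{Q^4}{k^{1/2}}+\frac{Q^6}{k^{3/4}}+\frac{Q^6}{Mk^{1/4}}\ \ll\ k^{-4\eta}.
\end{equation}
By the fourth moment of $\beta_x$, the sum of $|\beta_{x_1}\beta_{x_2}|^2$ over the pairs \eqref{eq:close} is $O(k^\eps NC\cdot C^2ZS)$. Hence, by Cauchy's inequality, the contribution of $G_S$ to \eqref{eq:open} is
\[
\ll k^\eps\Big(NC^3ZS\cdot C^4ZS\cdot\frac{TU^{1/2}\,\Xi}{MS}\Big)^{1/2}=k^\eps NC\Big(SU^{1/2}\,\frac{C^4Z^2\,\Xi}M\Big)^{1/2}\ll k^{\eps-5\eta/4}NC.
\]
Together with \eqref{eq:diag}, this proves Proposition \ref{prop:II}. \qed

\subsection{Linear Sums}\label{sec:linear}

When $N$ is too small for \eqref{eq:II}, we use the automorphy of $\phi$.

\begin{prop}\label{prop:I}
Suppose $T<k^\eta$. Let $V$ be smooth and supported in $[\frac12,2]$, with $V^{(j)}\ll k^\eps$ for $j\le2$. Then
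\[
\sum_m\lambda_\phi(m)V(m/M)F(m)\ \ll\ (MNC)^{1/2}k^{\eps-\eta/2}.
\]
\end{prop}

\begin{proof}
Put $H=M^{1/2}$ and fix a real $w\in C_c^\infty(-1,1)$ with $\int w^2=1$. For a function $\Phi$ supported on the integers $m\asymp M$, define
\[
\mathcal S(v,\xi)=\sum_n\lambda_\phi(n)w(\sqrt n-v)e(n\xi),\qquad \widetilde\Phi(v,\xi)=\sum_m\Phi(m)w(\sqrt m-v)e(-m\xi).
\]
We integrate over $0\le\xi\le1$ and over a range $v\asymp H$ containing the support of $\widetilde\Phi$. Then $\iint\mathcal S\widetilde\Phi=\sum\lambda_\phi(m)\Phi(m)$ and $\|\widetilde\Phi\|_2=\|\Phi\|_2$. Lemma \ref{lem:fourth} states that $\|\mathcal S\|_4^4\ll H^{3+\eps}$. So H\"older's inequality, applied to $|\mathcal S|\cdot|\widetilde\Phi|^{1/2}\cdot|\widetilde\Phi|^{1/2}$ with exponents $4,4,2$, yields
\begin{equation}\label{eq:holder}
\Big|\sum_m\lambda_\phi(m)\Phi(m)\Big|^2\ \ll\ M^{3/4+\eps}\,\|\Phi\|_2\,\|\widetilde\Phi\|_1.
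\end{equation}

We first show that $\Phi_0(m)=V(m/M)e(\alpha m)J_\kappa(4\pi mx)$, with $\alpha\in\R$ and $x\asymp T$, satisfies
\begin{equation}\label{eq:L1}
\|\widetilde\Phi_0\|_1\ \ll\ k^\eps(1+T)^{3/2}T^{-1/2}.
\end{equation}
Take $\asymp X^{1/2}$ equally spaced points $\vartheta_l$ on the circle. Take a partition of unity $\chi_l$ with $\chi_l$ supported in $|\vartheta-\vartheta_l|\ll X^{-1/2}$ and $\chi_l^{(j)}\ll X^{j/2}$. By \eqref{eq:Jint}, $J_\kappa(4\pi tx)=\sum_le(2tx\sin\vartheta_l)A_l(t)$, where
\[
A_l(t)=\frac1{2\pi}\int\chi_l(\vartheta)\,e\big(2tx(\sin\vartheta-\sin\vartheta_l)\big)e^{-i\kappa\vartheta}\,d\vartheta.
\]
Let $t\asymp M$ and substitute $\vartheta=\vartheta_l+uX^{-1/2}$. Up to a constant, the phase is $uL_l(t)$ plus a function of $u$ with bounded derivatives, where $L_l(t)=X^{-1/2}(4\pi tx\cos\vartheta_l-\kappa)$. Each derivative in $t$ produces $TX^{-1/2}=T^{1/2}/H$ times a function of $u$ with bounded derivatives. Two integrations by parts give
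\[
A_l^{(j)}(t)\ \ll\ X^{-1/2}(T^{1/2}/H)^j\,(1+|L_l(t)|)^{-2}.
\]
The function $V(t/M)w(\sqrt t-v)A_l(t)$ is supported on an interval of length $O(H)$, on which $L_l(t)=L_l(v^2)+O(T^{1/2})$. Each of its first two derivatives costs $k^\eps(1+T)^{1/2}/H$. Hence the $L^1$ norm of its Fourier transform is
\[
\ll\ k^\eps(1+T)^{3/2}X^{-1/2}(1+|L_l(v^2)|)^{-2}.
\]
By Poisson summation, the sum of these bounds over $l$ majorizes $\int_0^1|\widetilde\Phi_0(v,\xi)|\,d\xi$. Finally
\[
\sum_l\int_{v\asymp H}\frac{dv}{(1+|L_l(v^2)|)^2}\ \ll\ \sum_l\frac H{1+X^{1/2}|\cos\vartheta_l|}\ \ll\ H\log X,
\]
and \eqref{eq:L1} follows because $HX^{-1/2}=T^{-1/2}$.

Now take $\Phi(m)=V(m/M)F(m)$. Each $\psi_x$ is a combination of additive characters whose coefficients have absolute sum $O(C^{1/2})$. So \eqref{eq:L1} and Proposition \ref{prop:II} give
\[
\|\widetilde\Phi\|_1\ll k^\eps N^{1/2}C^2(1+T)^{3/2},\qquad \|\Phi\|_2\ll k^\eps C(1+T)^{1/2}.
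\]
The right side of \eqref{eq:holder}, divided by $MNC$, is therefore
\[
\ll\ k^{\eps+2\eta}C^2(MN)^{-1/4}\ \ll\ k^{\eps+2\eta-1/4}Q^{7/4}\ \ll\ k^{\eps-1/32+\eta/4}.
\]
This is at most $k^{\eps-\eta}$, since $\eta\le\frac1{40}$.
\end{proof}

\subsection{Sums over Primes}

\begin{prop}\label{prop:primes}
Let $Y\ge k^{2/5}$ and $P=LY\ll k^{9/8-\eta}$. Let $\gamma_\ell$ be admissible, and let $V$ be smooth and supported in $[\frac12,2]$, with $V^{(j)}\ll_j1$. Then
\[
\sum_{\ell\sim L}\gamma_\ell\sum_p\Lambda_\phi(p)V(p/Y)E_k(\ell,p)\ \ll\ P^{1/2}k^{\eps-\eta/2}.
\]
\end{prop}

\begin{proof}
We first prove that, for $C\ll P/k$ and any $\Psi$ as in \S\ref{sec:bilinear},
\begin{equation}\label{eq:primePsi}
\sum_{\ell\sim L}\gamma_\ell\sum_p\Lambda_\phi(p)V(p/Y)\Psi(\ell p)\ \ll\ (PC)^{1/2}k^{\eps-\eta/2}.
\end{equation}
With $X=P/C$, \eqref{eq:Jbound} gives $\Psi(r)\ll X^{-1/3}+CX^{-1/2}$ for $r\asymp P$. By \eqref{eq:star}, adding the higher prime powers to the sum costs
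\[
\ll\ k^\eps(PC)^{1/2}\,Y^{-1/2}(X^{1/6}+C)\ \ll\ (PC)^{1/2}k^{\eps-1/80},
\]
which is acceptable. So we may sum over all integers in place of $p$.

Let $y=2Ck^\eta\ll k^{1/8}$. Superscripts $\le$ and $>$ will denote restriction to arguments $\le y$ and $>y$. On integers larger than $y$, Vaughan's identity (compare \cite[\S13.4]{IK}) reads
\[
\Lambda_\phi\ =\ \mu_\phi^\le*(\lambda_\phi\log)-(\mu_\phi^\le*\Lambda_\phi^\le)*\lambda_\phi+\mu_\phi^>*(\Lambda_\phi^>*\lambda_\phi).
\]
In each term let $d$ be the variable of the first factor and $m$ that of the second, and put $n=\ell d$. In the third term $n,m>y$. In the first two terms $d\le y^2$, so $m\gg k^{3/20}$ and again $m>y$. Localize dyadically to $n\sim N$ and $m\asymp M$, with $MN\asymp P$. Then separate the variables in $V(dm/Y)$ by Mellin inversion, truncated at height $k^\eps$. The coefficients of $m$ and $n$ are admissible.

If $N\ge Ck^\eta$, we use sharp ranges $m\sim M$. Then $M\ge Ck^\eta$ too, and \eqref{eq:II} applies after interchanging $m$ and $n$ if necessary. If $N<Ck^\eta$, we are in one of the first two terms. We then use a smooth partition in $m$ and apply Proposition \ref{prop:I}. This proves \eqref{eq:primePsi}.

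Now insert \eqref{eq:pet}, truncated to $c\ll P/k$. Then $p\nmid c$, so $S(\ell^2,p^2;c)=S(1,\ell^2p^2;c)$. We extract $d=(\ell,c)$ as in \cite[\S3.1]{Yo}. The Kloosterman sum vanishes if the square of a prime factor of $d$ divides $c$. Otherwise $d$ is square-free, $c'=c/d$ is prime to $\ell$, and the sum equals $\mu(d)S(1,(\ell p/d)^2;c')$. Thus, up to a negligible error,
\[
E_k(\ell,p)=2\pi i^k\sum_{d\ell'=\ell}\frac{\mu(d)}d\sum_{\substack{c'\ll P/(dk)\\(c',d\ell'p)=1}}\frac{S(1,(\ell'p)^2;c')}{c'}\,J_\kappa\Big(\frac{4\pi\ell'p}{c'}\Big).
\]
Fix $d$ and restrict to $c'\sim C$. By Weil's bound the inner sum is a constant $O(k^\eps C^{-1/2})$ times a function $\Psi(\ell'p)$. The sequence $\gamma_{d\ell'}/\lambda^*(d)$ is admissible. Applying \eqref{eq:primePsi} with $L/d$ in place of $L$, we obtain a contribution $O(\lambda^*(d)d^{-3/2}P^{1/2}k^{\eps-\eta/2})$. Summing over $C$ and $d$ completes the proof.
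\end{proof}

\subsection{$1$- and $2$-Level Densities for Every Weight}\label{sec:every}

We prove Theorem \ref{thm:every}. By Lemma \ref{lem:reduce} it suffices to show that $\RR(g_1,g_2)\to0$ when $\sigma_1+\sigma_2<\frac9{32}$. The same argument, with $b_{g_1}$ replaced by the indicator function of $\{1\}$, treats $\RR(g)$.

Choose $\eta\le\frac1{40}$ with $R^{\sigma_1+\sigma_2}\le k^{9/8-\eta}$. Apply a smooth dyadic partition to the terms $u_{g_i}(p)$ in \eqref{eq:bg}, and write $b_{g_i}=b_i'+b_i''$, where $b_i'$ collects the pieces with $p\asymp Y\ge k^{2/5}$. By Proposition \ref{prop:primes}, the terms of $\RR(g_1,g_2)$ that involve $b_1'$ or $b_2'$ contribute $O(k^{\eps-\eta/2})$. By \eqref{eq:star},
\[
\sum_n|b_i''(n)|\ \ll\ k^\eps\big(R^{\sigma_i/2}+\min(R^{\sigma_i},k^{2/5})\big).
\]
The minimum is at most $R^{\sigma_i/2}k^{1/5}$. Hence by \eqref{eq:trivial} the remaining terms contribute
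\[
\ll\ k^{\eps-5/6}\big(k^{9/16+1/5}+k^{4/5}\big)\ \ll\ k^{\eps-1/30}.
\]
This proves Theorem \ref{thm:every}. \qed

\subsection{$1$- and $2$-Level Densities for Almost All Weights}\label{sec:almost}

Here neither the primes nor $\phi$ play a role.

\begin{prop}\label{prop:sieve}
Let $P\le K^{7/4}$ and $\mathcal D=P^{1/2}+PK^{-3/4}$. For any complex numbers $\alpha_n$,
\[
\sum_{\substack{k\sim K\\k\ {\rm even}}}\Big|\sum_{n\le P}\alpha_nE_k(1,n)\Big|^2\ \ll\ K^\eps\,\mathcal D\sum_n|\alpha_n|^2.
\]
\end{prop}

The proof leads to a kernel concentrated on thin strips in the plane. We bound its $L^2$ norm by counting overlapping strips, in the spirit of C\'ordoba's argument \cite{Co}. In our case strips in different directions are also nearly orthogonal.

\subsubsection{Reductions}

Since $\mathcal D$ increases with $P$, we may restrict to $n\sim P$, and to $c\sim C\ll P/K$ in \eqref{eq:pet}. Put $X=P/C$, $Z=X/K\gg1$ and $Q=CZ=P/K\le K^{3/4}$. By duality we must show that
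\[
\sum_{n\sim P}\Big|\sum_{c\sim C}\frac{S(1,n^2;c)}c\sum_{k\sim K}\gamma_kJ_{k-1}\Big(\frac{4\pi n}c\Big)\Big|^2\ \ll\ K^\eps\mathcal D\qquad\text{if}\quad\sum_k|\gamma_k|^2=1.
\]
Insert \eqref{eq:Jint} with the cutoff of Lemma \ref{lem:cut}, and take $2\sin\vartheta$ as the variable of integration. On the support $\cos\vartheta\asymp1/Z$, so $2\sin\vartheta=\pm2+O(Z^{-2})$. By Parseval's identity, the sum over $k$ is, up to a negligible error, a sum of two terms of the form
\[
e\Big(\pm\frac{2n}c\Big)\mathcal B\Big(\frac nc\Big),\qquad \mathcal B(x)=\int_{-\varrho}^\varrho\beta(s)e(sx)\,ds,\qquad \varrho\asymp Z^{-2},\quad\int|\beta|^2\ll Z.
\]
We treat each separately. Put $\Kl_c(n)=c^{-1/2}S(1,n^2;c)e(\pm2n/c)$. Then $\Kl_c(n)\ll c^\eps$, and $\Kl_{cc'}(n)=\Kl_c(\overline{c'}n)\Kl_{c'}(\overline cn)$ for coprime $c,c'$. For a prime $p$,
\[
S(1,n^2;p)\ =\ \sum_{a\bmod p}\big(\#\{x\bmod p:x+\overline x\equiv a\}-1\big)\,e(an/p).
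\]
So for square-free $c$, the coefficients of $\Kl_c$ in additive characters are at most $c^{-1/2}$ in modulus.

Write $c=c_0c'$ with $c_0$ square-full and $c'$ square-free and prime to $c_0$. The sum of $c_0^{-1/2}$ over square-full $c_0\le2C$ is $O(\log K)$. By Minkowski's inequality it suffices to obtain the bound $K^\eps\mathcal D/c_0$ when $c_0$ is fixed.

Insert a smooth majorant $W(n/P)$, with $W\in C_c^\infty(0,\infty)$, and open the square. Write the two moduli as $c_i=dq_i$ with $d=(c_1,c_2)$. Then $c_0\mid d$, the $q_i\sim A=C/d$ are square-free, and $d,q_1,q_2$ are pairwise coprime. The terms with a given $d$ form the sum
\[
\mathcal Q_d=\sum_{q_1,q_2}\frac1{\sqrt{c_1c_2}}\sum_nW\Big(\frac nP\Big)\Kl_{c_1}(n)\overline{\Kl_{c_2}(n)}\,\mathcal B\Big(\frac n{c_1}\Big)\overline{\mathcal B\Big(\frac n{c_2}\Big)},
\]
and it is enough to prove
\begin{equation}\label{eq:Qgoal}
\mathcal Q_d\ \ll\ K^\eps\mathcal D/d.
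\end{equation}
Parseval's identity gives $\sum_n|\mathcal B(n/c)|^2\ll cZ$, and so we have the first estimate
\begin{equation}\label{eq:Qtriv}
\mathcal Q_d\ \ll\ K^\eps ZA^2.
\end{equation}

\subsubsection{Counting strips}

Write
\[
\Kl_{c_1}(n)\overline{\Kl_{c_2}(n)}=\sum_{\nu\bmod dq_1q_2}w_\tau\,e\Big(\frac{\nu n}{dq_1q_2}\Big),\qquad\tau=(q_1,q_2,\nu).
\]
The left side factors into functions modulo $q_1$, $q_2$ and $d$. Hence for fixed $q_1,q_2$ we have $w_\tau\ll A^{-1}w'(\nu)$, where $w'$ has period $d$ and $\sum_{\nu\bmod d}w'(\nu)^2\ll K^\eps$. Poisson summation in $n$ gives
\[
\mathcal Q_d=\iint\beta(s_1)\overline{\beta(s_2)}\sum_\tau\frac{Pw_\tau}{\sqrt{c_1c_2}}\,\Theta_\tau(s_1,s_2)\,ds_1\,ds_2,
\]
where now $\nu\in\Z$ and
\[
\Theta_\tau(s_1,s_2)=\int W(t)\,e\Big(\frac{Pt}{c_1}\Big(s_1-\frac{q_1}{q_2}s_2+\frac\nu{q_2}\Big)\Big)\,dt.
\]
The function $\Theta_\tau$ decays rapidly outside the strip $|s_1-q_1s_2/q_2+\nu/q_2|\le K^\eps/X$. Since $X/A\gg K^{1/4}$, we may restrict to $|\nu|\le8\varrho A$.

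Fix a non-negative $W_0\in C_c^\infty(\R)$ equal to $1$ on $[-1,1]$, and let $\langle\cdot,\cdot\rangle$ be the inner product with weight $W_0(s_1/\varrho)W_0(s_2/\varrho)$. By Cauchy's inequality, up to a negligible error,
\begin{equation}\label{eq:HS}
|\mathcal Q_d|^2\ \ll\ Z^2X^2\sum_{\tau,\tau'}|w_\tau w_{\tau'}|\,|\langle\Theta_\tau,\Theta_{\tau'}\rangle|.
\end{equation}
Each inner product is $O(\varrho/X)$. It is negligible unless
\begin{equation}\label{eq:overlap}
\Big|\frac{q_1}{q_2}-\frac{q_1'}{q_2'}\Big|\ll\frac{K^\eps}{\varrho X}\qquad\text{and}\qquad\Big|\frac\nu{q_2}-\frac{\nu'}{q_2'}\Big|\ll\frac{K^\eps}X.
\end{equation}
Indeed, integrating over $s_1$ and $s_2$ first forces $t/t'=q_i/q_i'+O(K^\eps/(\varrho X))$ for $i=1,2$, which gives the first condition. Given the first, the second holds because the two strips must meet at a point with $s_2\ll\varrho$.

If $(q_1,q_2)=(q_1',q_2')$, then \eqref{eq:overlap} forces $\nu=\nu'$. For these terms $\sum|w_\tau|^2\ll K^\eps(1+A/d)$.

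Otherwise $q_1q_2'-q_1'q_2\ne0$. Fix $q_2,q_2'$ and let $r=(q_2,q_2')$. On pairs of integers $x,x'\ll A$ the form $xq_2'-x'q_2$ takes only multiples of $r$, each $O(r)$ times. So \eqref{eq:overlap} leaves $O(K^\eps A^2/(\varrho X))$ choices of $(q_1,q_1')$ and $O(r+K^\eps A^2/X)$ choices of $(\nu,\nu')$. The mean value of $r$ is $O(\log K)$, and $w_\tau w_{\tau'}\ll K^\eps A^{-2}$. For these terms, therefore,
\[
\sum|w_\tau w_{\tau'}|\ \ll\ K^\eps\frac{A^2}{\varrho X}\Big(1+\frac{A^2}X\Big).
\]
As $Z^2\varrho\asymp1$, \eqref{eq:HS} becomes
\[
|\mathcal Q_d|^2\ll K^\eps\Big(X+\frac{XA}d+Z^2A^2+\frac{Z^2A^4}X\Big)\ll K^\eps\Big(X+\frac{P+Q^2+Q^4/K}{d^2}\Big).
\]
Here $Q^2\le P$ and $Q^4/K\le Q^2K^{1/2}\le\mathcal D^2$. Thus $\mathcal Q_d\ll K^\eps(X^{1/2}+\mathcal D/d)$. We combine this with \eqref{eq:Qtriv}, using
\[
\min(X^{1/2},ZA^2)\ \le\ X^{1/4}Z^{1/2}A\ \ll\ K^{1/4}Q/d\ \le\ \mathcal D/d.
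\]
This proves \eqref{eq:Qgoal}, and with it Proposition \ref{prop:sieve}. \qed

\subsubsection{Proof of Theorem \ref{thm:almost}}

The coefficients $b_g$ depend on $k$ through $R$. To remove this dependence, suppose $\supp(\widehat g)\subset[-\sigma,\sigma]$ and $k\sim K$. Then $u_g(n)$ vanishes for $n>(2K)^{4\sigma}$, and for the other $n$ we write
\[
u_g(n)=\int g(t\log R)\,\Lambda_\phi(n)n^{-2\pi it}\,dt,\qquad g(t\log R)\ll(1+|t|)^{-2}.
\]
By Minkowski's inequality we may replace $u_g(n)$ in \eqref{eq:bg} by $\Lambda_\phi(n)n^{-2\pi it}$, restricted to $n\le(2K)^{4\sigma}$. The resulting sequences do not depend on $k$, and they are admissible uniformly in $t$.

By \eqref{eq:hecke}, $E_k(m,n)=\sum_{d\mid(m^2,n^2)}E_k(1,mn/d)$. So each of the sums $\RR$ takes the form $\sum_{r\le P}\alpha_rE_k(1,r)$ with $P=(2K)^{4\sigma}$, where now $\sigma<\frac7{16}$ is the total support. The term $r=1$ is negligible. If $r=mn/d>1$ and $d>1$, then $m,n,d,r$ are powers of one prime. It follows that $\alpha_r\ll K^\eps\lambda^*(r)r^{-1/2}$ for $r>1$, and so $\sum_{r>1}|\alpha_r|^2\ll K^\eps$. Proposition \ref{prop:sieve} gives
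\[
\sum_{k\sim K}|\RR|^2\ \ll\ K^\eps\big(K^{2\sigma}+K^{4\sigma-3/4}\big)\ =\ o(K).
\]
By Lemma \ref{lem:reduce}, Theorem \ref{thm:almost} follows. \qed

\section{$\FD_{\sym^2H_k}=\{\sym^2f:f\in H_k\}$}\label{sec:gl3}

We prove Theorem \ref{thm:sym}. The zeros are now scaled with $R=k^2$. The explicit formula \cite[\S4]{ILS} is that of \S\ref{sec:explicit} with the von Mangoldt function $\Lambda$ in place of $\Lambda_\phi$. Hence $b_g(1)=\frac14g(0)+o(1)$, and the $1$-level density equals
\[
\widehat g(0)-\tfrac12g(0)-2\RR(g)+o(1).
\]
Replace $\lambda_\phi,\mu_\phi,\Lambda_\phi,\lambda^*$ by $1,\mu,\Lambda,1$ throughout \S\ref{sec:gl6}. The only step that needs a new proof is Proposition \ref{prop:I}. By Lemma \ref{lem:cut} and the substitution $u=2\sin\vartheta$, for $x\asymp T$ we have, up to a negligible error,
\begin{align*}
\sum_mV\Big(\frac mM\Big)e(\alpha m)J_\kappa(4\pi mx)&\ \ll\ Z\int_{-2}^2\Big|\sum_mV\Big(\frac mM\Big)e\big(m(\alpha+ux)\big)\Big|\,du\\
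&\ \ll\ k^\eps Z\,\frac{1+T}T.
\end{align*}
Expanding each $\psi_x$ in additive characters as before, we get
\[
\sum_mV(m/M)F(m)\ \ll\ k^\eps C^{5/2}Z(1+T)\ \ll\ (MNC)^{1/2}Q^{3/2}k^{\eps+\eta-1/2},
\]
which is stronger than required. Therefore $\RR(g)\to0$ if $R^\sigma\le k^{9/8-\eta}$, and $\RR(g)\to0$ in mean square if $R^\sigma\le k^{7/4-\eta}$. These are the ranges of Theorem \ref{thm:sym}. \qed

\begin{rek}
Assume the Riemann Hypothesis for the functions $L(s,\sym^2f)$, and take non-negative test functions approximating the Fej\'er kernel, as in \cite{ILS}. Central zeros have even order, so support $\sigma\le1$ shows that $L(\frac12,\sym^2f)\ne0$ for a harmonic proportion at least $\frac54-\frac1{2\sigma}-o(1)$ of $H_k$. The diagonal range gives $\frac14$. Theorem \ref{thm:sym} gives $\frac{13}{36}$ for every large weight, and $\frac{19}{28}$ for almost all weights.
\end{rek}

\section{Conclusion}\label{sec:conclusion}

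The $\soe$ statistics of $\FD_{\phi\times\sym^2H_k}$ persist after the Kloosterman terms of the Petersson formula become active, and no hypothesis on zeros is needed to see this. In terms of the length of the prime sums, the diagonal range is $k$. We reach $k^{9/8-\eps}$ for every weight and $k^{7/4-\eps}$ for almost all weights.

We fall well short of the Katz-Sarnak conjecture, which allows arbitrary support. In particular our supports are below $1$, so it is still the $2$-level density that separates $\soe$ from ${\rm O}$ and $\soo$. We have not removed the harmonic weights, and we do not treat the ${\rm GL}(4)$ family of \cite{DM1}.

The natural next goal is support $\frac12$, which corresponds to square-root cancellation over the primes for each modulus $c$. We do not reach it even for almost all weights. In that setting it would suffice to prove Proposition \ref{prop:sieve} with $\mathcal D=P^{1/2}$ for all $P\le K^2$. For every weight, the exponent $\frac98$ is dictated by \eqref{eq:crit}. The estimate for the linear sums has some room to spare, so the first obstacle to further progress is the bilinear estimate \eqref{eq:II}.

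\appendix

\section{A fourth moment of short exponential sums}\label{sec:appendix}

The following lemma is a horocyclic analogue of the bound of Bernstein and Reznikov \cite{BR} for $L^4$ norms of $K$-types. Our proof combines Jutila's use of Voronoi summation on Farey arcs \cite{Ju} with a spacing count of the kind found in \cite{BI}. For fourth moments of short sums at a fixed rational point, see \cite{EV}.

\begin{lem}\label{lem:fourth}
Fix $w\in C_c^\infty(-1,1)$ and let $\mathcal S(v,\xi)=\sum_n\lambda_\phi(n)w(\sqrt n-v)e(n\xi)$. Then for large $H$,
\[
\int_{v\asymp H}\int_0^1|\mathcal S(v,\xi)|^4\,d\xi\,dv\ \ll\ H^{3+\eps}.
\]
\end{lem}

\begin{proof}
Let $\frac14+t_\phi^2$ be the Laplace eigenvalue of $\phi$. The Voronoi formula \cite[Theorem A.4]{KMV} states that for $(a,q)=1$ and $\Phi\in C_c^\infty(0,\infty)$,
\[
\sum_n\lambda_\phi(n)e\Big(\frac{an}q\Big)\Phi(n)=\frac1q\sum_\pm\sum_{m\ge1}\lambda_\phi(m)e\Big(\mp\frac{\overline am}q\Big)\int\Phi(x)\,\mathcal J^\pm\Big(\frac{4\pi\sqrt{mx}}q\Big)dx.
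\]
Here $\mathcal J^+=-\pi(Y_{2it_\phi}+Y_{-2it_\phi})/\cosh(\pi t_\phi)$ and $\mathcal J^-=4\cosh(\pi t_\phi)K_{2it_\phi}$. For $z\ge1$, $\mathcal J^-(4\pi z)$ decays exponentially, and $\mathcal J^+(4\pi z)$ is a linear combination of the functions $z^{-1/2-j}e(\pm2z)$, $0\le j\le3$, plus $O(z^{-9/2})$.

By Dirichlet's theorem, $\xi=a/q+\vartheta$ with $(a,q)=1$, $q\le H^{1/2}$ and $q|\vartheta|\le H^{-1/2}$. Apply the formula with $\Phi(x)=e(\vartheta x)w(\sqrt x-v)$, and substitute $x=(v+u)^2$. Up to an error $O(1)$, $\mathcal S(v,\xi)$ is a linear combination of the sums
\[
\sum_m\frac{\lambda_\phi(m)e(-\overline am/q)}{m^{1/4+j/2}}\int w(u)\Big(\frac{v+u}q\Big)^{\frac12-j}e\Big(\vartheta(v+u)^2\pm\frac{2\sqrt m\,(v+u)}q\Big)du.
\]
The integral decays rapidly as a function of $\sqrt m/q-|\vartheta|v$.

Let $q\sim q_0$ and $r=1+\lfloor q|\vartheta|v/q_0\rfloor$, so that $rq_0\ll H^{1/2}$. With a further error $O(1)$ we may restrict $m$ to the interval
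\[
\mathcal I\ =\ \{m\ge1:|\sqrt m-rq_0|\le q_0H^\eps\}.
\]
It has length $O(H^\eps rq_0^2)$, and its elements are $O(H^\eps r^2q_0^2)$. Put
\[
\mathcal T_j(\alpha,z)\ =\ \sum_{m\in\mathcal I}\lambda_\phi(m)\,m^{-1/4-j/2}\,e(-\alpha m+2z\sqrt m).
\]
Taking the integral over $u$ outside the sum, we obtain
\[
|\mathcal S(v,\xi)|^4\ \ll\ 1+\frac{H^2}{q_0^2}\sum_{j,\pm}\int_{-1}^1\Big|\mathcal T_j\Big(\frac{\overline a}q,\pm\frac{v+u}q\Big)\Big|^4du.
\]
The term $1$ contributes $O(H)$ in all. For given $q,v,r$, the set of possible $\vartheta$ has measure $O(1/H)$. So the contribution of a given triple $(q_0,r,j)$ is
\[
\ll\frac H{q_0}\int_{|z|\ll H/q_0}\sum_{q\sim q_0}\sum_{\substack{a\bmod q\\(a,q)=1}}\Big|\mathcal T_j\Big(\frac aq,z\Big)\Big|^4dz\ \ll\ H^{1+\eps}rq_0\int_{|z|\ll H/q_0}\int_0^1|\mathcal T_j(\alpha,z)|^4\,d\alpha\,dz,
\]
by the large sieve inequality \cite[Chapter 7]{IK} applied to $\mathcal T_j^2$.

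Majorize the range of $z$ by a Fej\'er kernel. The last double integral is then $\ll(H/q_0)\sum\prod_{i=1}^4|\lambda_\phi(m_i)|m_i^{-1/4}$, where the sum is over $m_i\in\mathcal I$ with
\[
m_1+m_2=m_3+m_4,\qquad \sqrt{m_1}+\sqrt{m_2}-\sqrt{m_3}-\sqrt{m_4}\ll q_0/H.
\]
By symmetry we may replace the product by $|\lambda_\phi(m_1)|^4/m_1$. Write $m_3=m_1+h_1$ and $m_4=m_1+h_2$. The combination of square roots is a second difference, of size at least $\frac14|h_1h_2|(\max\mathcal I)^{-3/2}$. Hence
\[
h_1h_2\ \ll\ H^{\eps-1}r^3q_0^4\ \ll\ H^\eps rq_0^2.
\]
So each $m_1$ belongs to $O(H^\eps rq_0^2)$ solutions, including those with $h_1h_2=0$. The contribution of $(q_0,r,j)$ is therefore
\[
\ll\ H^{2+\eps}(rq_0)^2\sum_{m\in\mathcal I}\frac{|\lambda_\phi(m)|^4}m\ \ll\ H^{3+\eps}\sum_{m\in\mathcal I}\frac{|\lambda_\phi(m)|^4}m.
\]
Each $m\ll H^{1+\eps}$ lies in $\mathcal I$ for $O(H^\eps)$ pairs $(q_0,r)$. The lemma now follows from \eqref{eq:star}.
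\end{proof}

\end{document}
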